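# Classification of Large-Alphabet Markov Sources from Single Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two unknown Markov sources on an alphabet of size $m$ each produce one training sequence of length $N$. A test sequence of length $n$ comes from one of them, and the task is to say which. All three sequences begin at the same symbol. We assume that the sources, if known, could be told apart from about $1/\varepsilon$ symbols, and that every symbol has stationary probability $\Omega(1/m)$. Nothing is assumed about mixing times. We prove the following.

1. Up to powers of $\log m$, classification is possible if and only if $n\gtrsim1/\varepsilon$, $N\gtrsim m/\varepsilon$ and $N(n+m/\varepsilon)\gtrsim m^3/\varepsilon^2$.
2. Deciding whether two trajectories come from the same source requires length $m^{3/2}/\varepsilon$, and one more factor of $\log m$ suffices.
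3. Testing one trajectory against a known source takes length $\Theta(m/\varepsilon)$. For symmetric chains this proves a conjecture of Daskalakis, Dikkala and Gravin.
4. The worst-case error cannot decay faster than $1/(N+n)$, in contrast with the memoryless case.

**Keywords:** classification, Markov sources, large alphabet, sparse sample, closeness testing, goodness of fit

## I. Introduction

In binary classification with training data, sequences $\mathbf X$ and $\mathbf Y$ of length $N$ are drawn from two unknown sources on $[m]=\{1,\dots,m\}$. A classifier must attribute a third sequence $\mathbf Z$, of length $n$, to one of the two.

Ziv [3] and Gutman [4] studied this problem for sources with memory, keeping the alphabet fixed. For text, the alphabet is large compared with the data. Kelly, Wagner, Tularak and Viswanath [2] and Huang and Meyn [1] therefore let $m$ grow, at the price of assuming memoryless sources. When all symbols have probability $O(1/m)$, Huang and Meyn showed that performance is governed by $\min\{N^2,Nn\}/m$. Thus classification is possible long before the sources can be learned, and test data can partly replace training data.

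Text has both a large alphabet and memory. Memory raises the number of parameters to about $m^2$. It also allows a source to remain for a long time in one part of its vocabulary, so that two outputs of the same source may have little in common. This raises three questions.

1. How must $N$ and $n$ grow with $m$ for Markov sources?
2. Can one classify with far fewer than $m^2$ symbols when the sources mix arbitrarily slowly?
3. Can test data still be exchanged for training data?

We answer them with achievability and converse results that match up to logarithmic factors. Two conclusions stand out.

1. The exchange survives, with the threshold for $Nn$ moved from $m$ to $m^3$. At equal lengths and constant separation, about $m^{3/2}$ symbols are needed. Treating consecutive pairs as independent draws from $m^2$ letters would predict $m^{4/3}$ [13].
2. A nearly optimal classifier need not explore the whole alphabet. It looks for one set of symbols that the source rarely leaves and that two sequences have both explored, and compares the sequences there.

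***Related work:*** The memoryless problem is now well understood under the name likelihood-free hypothesis testing [5]–[7].

Daskalakis, Dikkala and Gravin [8] introduced goodness-of-fit testing of symmetric Markov chains from one trajectory, under the spectral separation (S2) below. They proved a lower bound $\Omega(m/\varepsilon)$ and an upper bound involving the hitting time. They conjectured that the lower bound is tight, and they raised the two-sample problem. The best earlier bound we know of that is free of hitting times is $\tilde O(m/\varepsilon^4)$, due to Cherapanamjeri and Bartlett [9]. Fried and Wolfer [10] extended it to reversible chains with nearly equal stationary laws. The results of [11], [12] use the largest distance between corresponding rows, and depend on mixing or cover times. We know of no earlier sample-complexity result for classification or closeness testing in the present setting.

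The test in [9] divides the known chain into well-connected pieces and applies an i.i.d. test to one piece. Our closeness test follows that plan, but it must find the piece from data, and both trajectories must reach the same piece. Our decomposition uses ideas from conductance and resistance clustering [16], [17]. The i.i.d. test combines the statistic of [13] with the flattening of [14]. Hellinger closeness testing at equal sample sizes is treated in [14], [15].

## II. Notation and Model

The sources are transition matrices $P,Q$ on $[m]$. They have stationary laws $\pi,\mu$ with all entries at least $1/M$, where $M\ge m$. Frequent symbols are allowed, and irreducibility is not required. Symmetric chains have $M=m$. Put $L=1+\log M$. The letters $c,C$ denote positive absolute constants.

Define
$$\Gamma(s,v)=\sqrt{P(s,v)Q(s,v)},\qquad h_s=1-\sum_v\Gamma(s,v).$$
Thus $h_s=H(P(s,\cdot),Q(s,\cdot))$, where $H(p,q)=\frac12\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$. The sum $\sum_v\Gamma^t(s,v)$ is the Bhattacharyya coefficient between the two laws of a $t$-step path from $s$.

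For $0<\varepsilon\le1$, the pair is *$\varepsilon$-separated* if at least one of the following holds.

- **(S1)** $\sum_v\Gamma^{\ell}(s,v)\le1/2$ for every $s$, where $\ell=\lceil1/\varepsilon\rceil$.
- **(S2)** $P,Q$ are reversible with respect to $\pi,\mu$, and $\Gamma$ has spectral radius at most $1-\varepsilon$.

Condition (S1) says that an observer who knows both sources can distinguish them from $O(1/\varepsilon)$ symbols, from any starting point. It does not require reversibility.

The sequences $\mathbf X,\mathbf Y,\mathbf Z$ are independent, start at a common state $o$, and make $N,N,n$ transitions. Without a common start they could lie in different closed classes, and no classifier would work. The first follows $P$ and the second follows $Q$. The third follows $P$ under $H0$ and $Q$ under $H1$. A possibly randomized classifier $\phi$ knows $m,M,\varepsilon$. Its error is
$$P_e(\phi)=\sup\Big[\tfrac12\mathsf P_{H0}\{\phi=1\}+\tfrac12\mathsf P_{H1}\{\phi=0\}\Big],$$
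with the supremum over $o$ and all $\varepsilon$-separated pairs.

We use two standard facts.

*Stacks* [18]. A trajectory can be generated by giving each state $s$ an independent infinite stack of i.i.d. draws from $P(s,\cdot)$, and using the next draw at each visit. We call these draws the *exits* from $s$. The construction can be restarted at any stopping time.

*Excursions.* Every state is recurrent. The excursions from $s$ are i.i.d., and by Kac's formula their mean length is at most $1/\pi_s$. We count the initial visit to $s$ as part of an excursion, but not the final one.

In examples, any $j\ge2$ unused states can be added as a closed block. On it, let $P$ be the identity and let $Q$ move uniformly to another state of the block. Then $\Gamma$ vanishes there. We call this *padding*.

## III. Sample Complexity of Classification

**Theorem 3.1 (Achievability).** *There is a classifier with $P_e\le1/10$ if either*

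- *(a) $\min\{N,n\}\ge CML^3/\varepsilon$ and $Nn\ge CmM^2L^2/\varepsilon^2$; or*
- *(b) $n\ge CL/\varepsilon$ and $N\ge CmML^2/\varepsilon$.*

**Theorem 3.2 (Converse).** *Let $m\ge20$ and $\varepsilon\le1/12$. If some classifier has $P_e\le1/10$, then*
$$n\ge\frac c\varepsilon,\qquad N\ge\frac{cm}\varepsilon,\qquad\Big(N+\frac M\varepsilon\Big)\Big(n+\frac M\varepsilon\Big)\ge\frac{cmM^2}{\varepsilon^2}.$$
*This remains true if only pairs satisfying both (S1) and (S2) are considered. When $M=m$, symmetric pairs suffice.*

**Corollary 3.3.** *Let $m\ge20$, $\varepsilon\le1/12$ and $M\le\eta m$. The conditions*
$$n\varepsilon\ge K,\qquad N\varepsilon\ge Km,\qquad N\varepsilon\,(n\varepsilon+m)\ge Km^3$$
*are necessary for $P_e\le1/10$ with $K=c_\eta$, and sufficient with $K=C_\eta\log^5m$.*

*Proof.* For necessity, the second bound of Theorem 3.2 gives $N+M/\varepsilon=O_\eta(N)$. For sufficiency, apply (a) if $n\ge CML^3/\varepsilon$, and (b) otherwise. ∎

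Three comments are in order. In each, logarithmic factors are ignored.

1. Take $M\asymp m$. Increasing $n$ from $1/\varepsilon$ to $m/\varepsilon$ saves no training data. From $m/\varepsilon$ to $m^2/\varepsilon$, the required $N$ is inversely proportional to $n$. Beyond that, it stays at $m/\varepsilon$.
2. When $n\le N$ and $m$ is large, the two theorems match for every $M$, because the third necessary condition forces $N\gtrsim M/\varepsilon$.
3. The classifiers run in polynomial time.

## IV. Closeness and Goodness of Fit

A *closeness test* sees only $\mathbf X\sim P$ and $\mathbf Z\sim Q$. It must accept when $P=Q$ and reject when the pair is $\varepsilon$-separated, each with probability at least $9/10$.

**Theorem 4.1.** *A closeness test exists under condition (a).*

Applied to $\mathbf X$ and $\mathbf Z$, a closeness test is a classifier. Hence Theorem 4.1 implies part (a) of Theorem 3.1, and Theorem 3.2 applies to closeness tests. For $M=O(m)$, large $m$ and $\varepsilon\le1/12$, the least sufficient common length $n^*$ satisfies
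$$\frac{m^{3/2}}\varepsilon\ \lesssim\ n^*\ \lesssim\ \frac{m^{3/2}\log m}\varepsilon .$$

A *goodness-of-fit test* has the same task, but it knows $Q$ and sees only $\mathbf X$, started at an arbitrary state.

**Theorem 4.2.** *There is a goodness-of-fit test using at most $CM/\varepsilon$ transitions.*

The lower bound $\Omega(m/\varepsilon)$ of [8] is reproved in Step 2 of Section VIII. The complexity for symmetric chains is therefore $\Theta(m/\varepsilon)$, as conjectured in [8].

## V. Every Classifier Has a Zero Generalized Error Exponent

For memoryless sources, $-\log P_e$ can grow in proportion to $\min\{N^2,Nn\}/m$ [1]. Here it grows at most logarithmically, which is why our results are stated at a fixed error level.

**Proposition 5.1.** *If $m\ge6$ and $\varepsilon\le1/12$, every classifier has $P_e\ge1/(16(N+n))$.*

*Proof.* Use states $(i,\sigma)\in\{0,1\}\times\{\pm\}$ with padding, and let $o=(0,+)$. Put $\beta=1/(4(N+n))$. Under $P$, a step changes $i$ with probability $\beta$, changes $\sigma$ with probability $t_i/2$, and otherwise changes nothing. Here $t_0,t_1$ are fair random bits. The chain $Q$ uses $1-t_i$. Both chains are symmetric and $h_s\ge1/4$ everywhere, so the pair is $\varepsilon$-separated.

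With probability at least $\beta/2$, both training sequences stay in $i=0$, while $\mathbf Z$ moves at once to $i=1$ and stays there. Averaged over $t_1$, each such outcome is equally likely under the two hypotheses. So $P_e\ge\beta/4$. ∎

## VI. Proof of Achievability: The Trap-Matching Classifier

### A. Consequences of separation

**Lemma 6.1.** *Let $c_0=1/5000$. Every $\varepsilon$-separated pair satisfies the following, for all sets $A$, lengths $T$ and initial states.*

- *(i) $\sum_{s\in A}\pi_s\big(h_s+P(s,A^c)\big)\ge c_0\varepsilon\,\pi(A)$.*
- *(ii) Under $P$, $\ \mathsf P\{\sum_{t<T}h_{X_t}<c_0\varepsilon T\}\le2Me^{-c_0\varepsilon T}$.*
- *(iii) $\sum_v\Gamma^T(s,v)\le2Me^{-c_0\varepsilon T}$.*

*Proof under (S1).* Iterating (S1), with $\ell\le2/\varepsilon$, gives (iii).

View $\Gamma$ as a chain that is killed at $s$ with probability $h_s$. It is killed within $\ell$ steps with probability at least $1/2$. It follows a given finite path with probability $\sqrt{pq}$, where $p,q$ are the probabilities of that path under $P,Q$.

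Stop at the first $t<\ell$ at which $q>16p$ or $\sum_{u\le t}h_{X_u}>1/32$. Stops with $q>16p$ have total $\Gamma$-probability at most $1/4$, since $\sqrt{pq}\le q/4$ there. At the other stops, and before any stop, $\sqrt{pq}\le4p$. In particular, killing before a stop has probability at most $4/32$. Therefore
$$\tfrac12\le\tfrac14+4\,\mathsf P\Big\{\sum_{t<\ell}h_{X_t}>\tfrac1{32}\Big\}+\tfrac18 .$$
So from every initial state, under $P$,
$$\mathsf P\Big\{\sum_{t<\ell}h_{X_t}>\tfrac1{32}\Big\}\ge\tfrac1{32}.\tag{1}$$

By (1), each block of $\ell$ steps has $\mathsf E\exp(-32\sum h_{X_t})\le e^{-1/64}$. Thus $\mathsf E\exp(-32\sum_{t<T}h_{X_t})\le2e^{-\varepsilon T/128}$, and Markov's inequality gives (ii).

For (i), start from $\pi$ conditioned on $A$. Then $\mathsf P\{X_t=s\}\le\pi_s/\pi(A)$ for all $t$. The event in (1) requires that the path leave $A$, or that the sum over visits to $A$ exceed $1/32$. Hence
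$$\tfrac1{32}\le\frac\ell{\pi(A)}\sum_{s\in A}\pi_s\big(P(s,A^c)+32h_s\big),$$
which gives (i).

*Proof under (S2).* The matrix $\Gamma$ is self-adjoint for the weights $\sqrt{\pi_s\mu_s}$. These are at least $1/M$ and sum to at most $1$. So $\sum_v\Gamma^T(s,v)\le\sqrt M e^{-\varepsilon T}$, proving (iii).

Also, $\Gamma$ is similar to the symmetric matrix with entries $\sqrt{\Gamma(s,v)\Gamma(v,s)}$. Let $F_{sv}=\pi_sP(s,v)$, and put $y_{sv}=(Q(s,v)/P(s,v))^{1/4}$ where $F_{sv}>0$. With norms in $\ell^2(\pi)$, the Rayleigh bound for the vector $\sqrt\pi f$ reads
$$(1-\varepsilon)\|f\|^2\ge\sum F_{sv}y_{sv}y_{vs}f_sf_v=\|f\|^2-\langle f,hf\rangle-\tfrac12\sum F_{sv}(y_{sv}f_s-y_{vs}f_v)^2 .$$
Write the last difference as $(y_{sv}-1)f_s+(f_s-f_v)-(y_{vs}-1)f_v$, and use
$$\sum_vF_{sv}(y_{sv}-1)^2\le\sum_vF_{sv}(y_{sv}^2-1)^2\le2\pi_sh_s.$$
This yields
$$\varepsilon\|f\|^2\le7\langle f,hf\rangle+3\langle f,(I-P)f\rangle.\tag{2}$$
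Taking $f=\mathbb 1_A$ proves (i).

Let $\Lambda=\operatorname{diag}(1+h_s)$. By (2), $\langle f,Pf\rangle\le(1-\varepsilon/14)\langle f,\Lambda f\rangle$. The self-adjoint matrix $\Lambda^{-1/2}P\Lambda^{-1/2}$ has nonnegative entries, so its norm is at most $1-\varepsilon/14$. Consequently
$$\mathsf E_s\,e^{-\sum_{t<T}h_{X_t}}\le\big((\Lambda^{-1}P)^T\mathbb 1\big)(s)\le\sqrt{2M}\,e^{-\varepsilon T/14},$$
and (ii) follows. ∎

### B. Traps and cores

This subsection concerns a single chain $P$. Put $w_s=M\pi_s\in[1,M]$. For disjoint sets define
$$\operatorname{cut}(S,S')=\tfrac12\sum_{s\in S,\,v\in S'}\big(w_sP(s,v)+w_vP(v,s)\big).$$
By stationarity, $\operatorname{cut}(S,S^c)=\sum_{s\in S}w_sP(s,S^c)$.

For $s\notin V$, define the resistance $R(s,V)$ by
$$1/R(s,V)=w_s\,\mathsf P\{\text{an excursion from }s\text{ meets }V\}.$$
Let $f_x$ be the probability of reaching $s$ before $V$ from $x$. It is harmonic outside $\{s\}\cup V$, so
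$$\frac1{R(s,V)}=\sum_xw_xf_x(f-Pf)_x=\tfrac12\sum_{x,y}w_xP(x,y)(f_x-f_y)^2.\tag{3}$$
This standard identity does not need reversibility [19]. Replacing $f$ by $1-f$ shows that $R(s,v)=R(v,s)$.

Fix $\delta=c_0\varepsilon/208$. Call a nonempty set $U$ a *trap* if
$$\operatorname{cut}(U,U^c)\le\theta(U)\,w(U),\qquad\theta(U)=\delta\Big(1-\frac{\log w(U)}{2L}\Big)\in[\delta/2,\delta].$$
A *core* is a trap that is minimal under inclusion. Let $G$ be the union of all cores.

**Lemma 6.2.** *Distinct states in the same core have resistance at most $D:=12L^2/\delta$. If $o\notin G$, then $R(o,G)\le2L/\delta$.*

*Proof.* Take $f$ as in (3), and a set $U$ on which $f$ attains both $1$ and $0$. Order $U$ by decreasing $f$. Let $S_j$ be the first $j$ states, and let $g_j$ be the gap between the $j$th and $(j+1)$th values. Then (3) is at least $\sum_j\operatorname{cut}(S_j,U\setminus S_j)g_j^2$. Since $\sum_jg_j=1$, Cauchy–Schwarz gives
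$$R(s,V)\le\sum_{j:\,g_j>0}\frac1{\operatorname{cut}(S_j,U\setminus S_j)}.\tag{4}$$

Let $U$ be a core, split into nonempty parts $S,S'$ with $w(S)\le w(S')$. Neither part is a trap, so
$$2\operatorname{cut}(S,S')>\theta(S)w(S)+\theta(S')w(S')-\theta(U)w(U)\ge\frac{\delta\log2}{2L}\,w(S).$$
Thus $\operatorname{cut}(S,S')\ge\delta\min\{|S|,|S'|\}/(6L)$. Summing in (4) proves the first claim.

For the second, use (4) with $s=o$, $V=G$ and $U=[m]$. If $g_j>0$, then $S_j$ misses $G$. Every trap contains a core, so $S_j$ is not a trap and its cut is at least $\delta j/2$. Sum over $j$. ∎

Put $\kappa=C_1L$, where $C_1$ is a large absolute constant.

**Lemma 6.3.** *Consider $J$ excursions from $s$, and let $x$ be the expected number that visit $v$. Outside an event of probability $O(e^{-c\kappa})$:*

- *if $x<\kappa$, fewer than $4\kappa$ of them visit $v$;*
- *if $x\ge\kappa$, at least $x/2$ of them visit $v$, and the total number of visits to $v$ lies in $[\frac12,2]\cdot Jw_v/w_s$.*

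*Proof.* The case $v=s$ is trivial. Otherwise the number of excursions visiting $v$ is binomial with mean $x=J/(w_sR(s,v))$. Chernoff's bound gives the first claim, and places this number in $[3x/4,5x/4]$ when $x\ge\kappa$.

Each visiting excursion makes an independent geometric number of visits, with mean $w_vR(s,v)$. A second Chernoff bound places their sum within factors $2/3$ and $8/5$ of its conditional mean. ∎

### C. A test for independent samples

**Lemma 6.4.** *Let $p,q$ be distributions on $k$ points. Suppose*
$$N_1\ge N_2\ge C\kappa\sqrt k/\delta,\qquad N_1N_2\ge C\kappa^2k^{3/2}/\delta^2.$$
*Then $N_1$ samples from $p$ and $N_2$ from $q$ suffice to distinguish $p=q$ from $H(p,q)\ge\delta$ with error at most $e^{-\kappa}$.*

*Proof.* We take a majority over $O(\kappa)$ blocks and Poissonize each block. It then suffices to achieve error $1/4$ from independent counts
$$z_i\sim\operatorname{Poi}(up_i),\qquad x_i\sim\operatorname{Poi}(vp_i),\qquad y_i\sim\operatorname{Poi}(vq_i).$$
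Discarding samples if necessary, we may assume $u\le k/\delta$ and $uv\ge C'k^{3/2}/\delta^2$, with $C'$ as large as we wish. These imply $v\ge C'\sqrt k/\delta$.

Set $\omega_i=1/(1+z_i)$ and
$$T=\sum_i\omega_i\big[(x_i-y_i)^2-x_i-y_i\big],\qquad S=\sum_i\omega_i(p_i-q_i)^2.$$
Given $z$, the statistic $T$ has mean $v^2S$ and variance
$$\sum_i\omega_i^2\big[2v^2(p_i+q_i)^2+4v^3(p_i-q_i)^2(p_i+q_i)\big]\le2v^2W^2+4v^3SW,$$
where $W=\|\omega(p+q)\|_2\le2\|\omega p\|_2+\sqrt S$.

Put $S_0=\delta^2/(20k)$. Since $\mathsf E\|\omega p\|_2^2\le2k/u^2$, with probability at least $0.95$ we have $\|\omega p\|_2\le7\sqrt k/u$. In that case $W\le(285/C')\,v\max\{S,S_0\}$.

Now suppose $H(p,q)\ge\delta$. Let $d_i=(\sqrt{p_i}-\sqrt{q_i})^2$ and $d=\sum_id_i\ge2\delta$. By Cauchy–Schwarz,
$$d^2\le S\sum_{i:\,d_i>0}\frac{(1+z_i)\,d_i}{(\sqrt{p_i}+\sqrt{q_i})^2}.$$
The last sum has mean at most $k+ud\le2kd/\delta$. So $S\ge S_0$ with probability at least $0.95$.

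Reject when $T>v^2S_0/2$. For large $C'$, Chebyshev's inequality bounds both errors by $1/4$. ∎

### D. Proof of Theorem 4.1

By symmetry, assume $N\ge n$. Set
$$J_0=\lceil8\kappa D\rceil=O(L^3/\varepsilon),\qquad\alpha=\lfloor N/(10^5M)\rfloor,\qquad\beta=\lfloor n/(10^5M)\rfloor.$$
For each state $s$ and each $J=2^jJ_0$ with $0\le j\le\lceil\log_2M\rceil$, run the following *trial*.

1. Starting at the first visit of $\mathbf X$ to $s$, read $J$ excursions. Let $k_v$ be their total number of visits to $v$, and write $k(A)=\sum_{v\in A}k_v$. Let $B$ consist of the states with $k_v\ge\kappa/\delta$ that are visited by at least $4\kappa$ of these excursions.
2. Continue until every $v\in B$ has been left $k_v$ more times, recording the first $k_v$ such exits. For $A\subseteq B$, let $e(A)$ count the recorded exits from $A$ that land outside $A$. By a fixed rule, choose a nonempty $A$ with $e(A)\le9\delta k(A)$.
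3. Let $p$ be the law of the pair obtained by drawing $v\in A$ with probability $k_v/k(A)$ and taking one $P$-step, with all destinations outside $A$ merged. Define $q$ likewise from $Q$. Generate $\alpha|A|$ samples from $p$ using the subsequent exits in $\mathbf X$, and $\beta|A|$ samples from $q$ using the exits in $\mathbf Z$. Apply Lemma 6.4.

The trial *succeeds* if all three steps can be completed with the available data and the last one accepts. The closeness test accepts if some trial succeeds.

The set in step 2 can be found by $|B|$ minimum-cut computations. In step 3 there are at most $2|A|^2$ outcomes and $|A|\le m$, so condition (a) implies the hypotheses of Lemma 6.4.

**Exceptional events.** For the analysis, extend both trajectories indefinitely, and draw from the stacks whenever an exit is missing. A trial completed on the real data agrees with this idealized trial.

Outside the exceptional events of Lemma 6.3, every $v\in B$ has $x\ge\kappa$ and
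$$\tfrac12Jw_v/w_s\le k_v\le2Jw_v/w_s.\tag{5}$$
Given step 1, $e(A)$ is a sum of independent Bernoulli variables with mean $\bar e(A)=\sum_{v\in A}k_vP(v,A^c)$. Such a sum lies in $[\bar e/2-t,\,2\bar e+t]$ except with probability $2e^{-t}$. Take $t=\kappa|A|\le\delta k(A)$ and sum over $A$. Except with probability $O(me^{-\kappa})$, all nonempty $A\subseteq B$ satisfy
$$\tfrac12\bar e(A)-\delta k(A)\le e(A)\le2\bar e(A)+\delta k(A).\tag{6}$$
Given steps 1 and 2, the samples in step 3 are i.i.d., so Lemma 6.4 errs with probability at most $e^{-\kappa}$.

Including those introduced below, we exclude $O(m^2L)$ events, each of probability $O(me^{-c\kappa})$. Choose $C_1$ so that their union has probability at most $0.01$.

**Separated pairs are rejected.** Consider any trial that reaches step 3. By (6), $\bar e(A)\le20\delta k(A)$.

Let $h_v^A$ be the value of $h_v$ after merging the destinations outside $A$. Since
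$$Q(v,A^c)\le2P(v,A^c)+2\big(\sqrt{P(v,A^c)}-\sqrt{Q(v,A^c)}\big)^2,$$
we have $h_v\le2h_v^A+\frac32P(v,A^c)$. Also $H(p,q)=\sum_{v\in A}k_vh_v^A/k(A)$, and (5) gives $\pi_v/\pi(A)\le4k_v/k(A)$. Lemma 6.1(i) now yields
$$208\,\delta=c_0\varepsilon\le8H(p,q)+10\,\bar e(A)/k(A)\le8H(p,q)+200\,\delta.$$
So $H(p,q)\ge\delta$, and the trial fails.

**Equal sources are accepted.** Let $P=Q$. We first show that a trial at $s\in G$ succeeds if $\mathbf X$ and $\mathbf Z$ contain, respectively,
$$J_X(s)=\lceil w_s(64J_0+18\alpha)\rceil,\qquad J_Z(s)=\lceil w_s(64J_0+18\beta)\rceil$$
complete excursions from $s$.

Let $U$ be a core containing $s$, and take the trial with $w_sJ_0\le J<2w_sJ_0$. By Lemma 6.2, each $v\in U$ has $x\ge8\kappa$, so Lemma 6.3 gives $U\subseteq B$. By (5), $\bar e(U)\le4\delta k(U)$. By (6), $U$ is admissible in step 2, so some set $A$ is chosen.

Apply Lemma 6.3 also to the first $8J$ and $J_X(s)$ excursions of $\mathbf X$, and to the first $J_Z(s)$ of $\mathbf Z$. The first $8J$ visit each $v\in B$ at least $2k_v$ and at most $32J_0w_v$ times. Thus step 2 ends within them. This leaves at least $9\alpha w_v$ exits from $v$ in $\mathbf X$, and there are at least $9\beta w_v$ in $\mathbf Z$.

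Step 3 requests a binomial number of exits from $v$ in $\mathbf X$, with mean $\alpha|A|k_v/k(A)\le4\alpha w_v$. Except with probability $e^{-\kappa}$, this number is at most $8\alpha w_v+\kappa\le9\alpha w_v$. The same holds for $\mathbf Z$ with $\beta$. So the trial is completed, and it succeeds because $p=q$.

It remains to find such a state $s$. Divide a trajectory into *attempts*. Each attempt consists of excursions from $o$, up to and including the first one that meets $G$. By Lemma 6.2, Kac's formula and Wald's identity, an attempt has mean length at most $2ML/\delta$. The first states of $G$ met in successive attempts are i.i.d., with some law $\nu$. Denote them by $s_1,\dots,s_a$ in $\mathbf X$ and $s'_1,\dots,s'_b$ in $\mathbf Z$, where
$$a=\lfloor\delta N/(10^4ML)\rfloor,\qquad b=\lfloor\delta n/(10^4ML)\rfloor.$$

Call attempt $i$ *late* if reaching $s_i$ and then completing $J_X(s_i)$ excursions from it takes $\mathbf X$ past time $N$. The expected finishing time is at most
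$$2aML/\delta+M(64J_0+18\alpha+1)\le N/1000,$$
by condition (a). So an attempt is late with probability at most $0.001$. The same definition and bound apply to $\mathbf Z$.

Consider the weighted coincidence count
$$V=\sum_{i\le a}\sum_{j\le b}\frac{\mathbb 1\{s_i=s'_j\}}{\nu(s_i)}.$$
Each term has conditional mean $1$ given either trajectory, and variance at most $m$. The terms are therefore uncorrelated. Hence $V>ab/2$ except with probability $4m/(ab)$, which is at most $0.01$ by condition (a).

The terms involving a late attempt have total mean at most $0.002ab$. They sum to less than $ab/2$ except with probability $0.004$. Thus $s_i=s'_j$ for some pair of attempts that are not late, and a trial at this state succeeds. The total failure probability is below $1/10$. ∎

### E. Proof of Theorem 3.1(b)

Use only the first $n_0=\lceil7L/(c_0\varepsilon)\rceil$ steps of $\mathbf Z$. For a transition matrix $P'$, write $[P']$ for the law of its $n_0$-step path from $o$. By Lemma 6.1(iii), $\operatorname{TV}([P],[Q])\ge0.99$.

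Put $r=\lceil10^4\kappa mn_0\rceil$. Let $\tilde P(s,\cdot)$ be the add-one estimate from the first $r$ entries of the stack at $s$ for $\mathbf X$. The expected Kullback–Leibler divergence of $P(s,\cdot)$ from this estimate is at most $m/r$. The chain rule and Pinsker's inequality give $\mathsf E\operatorname{TV}([P],[\tilde P])\le0.01$. Let $\hat P$ agree with $\tilde P$ at the states that $\mathbf X$ leaves at least $r$ times, and be uniform elsewhere.

Let $S$ consist of $o$ and the states with $R(o,v)\le100mn_0$. A path of $n_0$ steps lies within $n_0$ excursions, so under $P$ it leaves $S$ with probability at most $0.01$.

Under condition (b), $\mathbf X$ contains $\lceil2w_or\rceil$ excursions from $o$ except with probability $0.01$. By Lemma 6.3, these leave every $v\in S$ at least $r$ times, except with probability $0.01$. Then $[\hat P]$ and $[\tilde P]$ agree on paths inside $S$. Altogether $\mathsf E\operatorname{TV}([P],[\hat P])\le0.04$.

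Construct $\hat Q$ from $\mathbf Y$ in the same way, and choose the hypothesis with the larger estimated likelihood. Given the training data, the two error probabilities sum to at most
$$1-\operatorname{TV}([P],[Q])+2\operatorname{TV}([P],[\hat P])+2\operatorname{TV}([Q],[\hat Q]).$$
Taking expectations gives $P_e\le0.085$. ∎

## VII. Proof of the Goodness-of-Fit Bound

The test learns a score from the first few exits of each state and applies it to the later exits. Set
$$b=\lceil1500/(c_0\varepsilon)\rceil,\qquad T_1=\lceil100Mb\rceil,\qquad T=2T_1\le202Mb.$$
Let $a_{sv}$ count the occurrences of $v$ among the first $b$ entries of the stack at $s$, and define
$$g_s(v)=\frac{a_{sv}-bQ(s,v)}{bQ(s,v)+1/m}\ \ge-1.$$
Call a time $t<T$ *trained* if $X_t$ has already been left at least $b$ times.

At a trained time with $X_t=s$, reject if $\max_vg_s(v)>4m$. Otherwise add
$$g_s(X_{t+1})-\sum_vQ(s,v)g_s(v)$$
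to a running sum, and reject if the sum exceeds $250M$. Accept if there is no rejection by time $T$.

**Lemma 7.1.** *For each $s$, let $\varphi_s\ge0$ be a function of the first $b$ entries of its stack, with $\mathsf E\varphi_s\le\bar\varphi$. Then $\mathsf E\sum_{t\text{ trained}}\varphi_{X_t}\le2T\bar\varphi$.*

*Proof.* Let $u_s$ be the probability of reaching $s$ before time $T$. This event is independent of the stack at $s$. Let $G_s$ be the expected number of visits to $s$ before time $T$ when starting from $s$.

By the Markov property at the first trained visit, state $s$ contributes at most $u_s\bar\varphi G_s$. Finally, $u_sG_s$ is at most the expected number of visits to $s$ before time $2T$, so $\sum_su_sG_s\le2T$. ∎

**Lemma 7.2.** *Let $d_s=b\sum_v(P(s,v)-Q(s,v))g_s(v)$. Then $\mathsf E(bh_s/2-d_s)_+\le4$.*

*Proof.* Put $x_v=bP(s,v)$, $y_v=bQ(s,v)$ and $r_v=(x_v-y_v)/(y_v+1/m)$. Define
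$$d'=\sum_v\big(\min\{r_v,2\}\,a_{sv}-r_vy_v\big),\qquad S=\sum_{r_v\le2}r_v(x_v-y_v)+\sum_{r_v>2}x_v.$$
Then $d'\le d_s$. If $S=0$ the two rows agree and the claim is trivial.

If $r_v>2$, then $r_vy_v\le x_v$. If $r_v\le2$, then $x_v\le3(y_v+1/m)$. It follows that
$$\mathsf Ed'\ge S,\qquad\operatorname{Var}d'\le\sum_v\min\{r_v,2\}^2x_v\le4S.$$
The inequality $(z-S/2)_+\le z^2/(2S)$, applied to $z=\mathsf Ed'-d'$, gives $\mathsf E(S/2-d')_+\le2$.

Now bound the terms of $2bh_s=\sum_v(\sqrt{x_v}-\sqrt{y_v})^2$:

- if $r_v>2$, the term is at most $x_v$;
- if $r_v\le2$ and $y_v\ge1/m$, it is at most $2r_v(x_v-y_v)$;
- otherwise it is at most $5/m$.

Hence $bh_s/2\le S/2+5/4$, which completes the proof. ∎

**Lemma 7.3.** *For an $\varepsilon$-separated pair, $\sum_{t\text{ trained}}h_{X_t}\ge75000M$ with probability at least $0.95$.*

*Proof.* Put $y=c_0\varepsilon T_1\ge150000M$. Select the times $t<T_1$ with $\sum_{u<t}h_{X_u}<y$, and give $t$ the weight $h_{X_t}$. The total weight is at most $y+1$. By Lemma 6.1(ii), it is at least $y$ with probability at least $0.99$.

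Map each selected $t$ to the time of the $b$th subsequent return to $X_t$. This map is injective. By Kac's formula and Markov's inequality, the image is a trained time except with conditional probability $bM/T_1\le0.01$. So the expected lost weight is at most $0.02y$, and it exceeds $y/2$ with probability at most $0.04$. ∎

*Proof of Theorem 4.2.* Suppose $P=Q$. The running sum is a martingale, and $\mathsf E\sum_vQ(s,v)g_s(v)^2\le m/b$. By Lemma 7.1, its final second moment is at most $2Tm/b\le404M^2$. By Kolmogorov's inequality, it exceeds $250M$ with probability less than $0.01$.

Write $\lambda=bQ(s,v)$. The event $g_s(v)>4m$ requires $a_{sv}>\max\{4,4m\lambda\}$, and hence $a_{sv}(a_{sv}-1)(a_{sv}-2)\ge24m^3\lambda^3$. This product has mean at most $\lambda^3$. A union bound over $(s,v)$ gives probability at most $1/(24m)$. So the test rejects with probability less than $1/10$.

Suppose instead that the pair is $\varepsilon$-separated. Stop the sum on rejection. Each increment is at most $4m+1$, so the final value is at most $255M$. An increment made at $s$ has conditional mean $d_s/b$. Let $I$ be the sum of $h_{X_t}$ over the times at which an increment is made. Lemmas 7.1 and 7.2 give
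$$255M\ge\tfrac12\mathsf EI-8T/b,\qquad\text{so}\qquad\mathsf EI\le3742M.$$
If the test accepts, an increment is made at every trained time. By Lemma 7.3 and Markov's inequality, acceptance has probability at most $0.05+3742/75000<1/10$. ∎

## VIII. Proof of Converse

Put $\gamma=12\varepsilon$. For each pair below there is a function $f:[m]\to[1,4]$ with $\Gamma f\le(1-\gamma/4)f$. The spectral radius is then at most $1-3\varepsilon$, and $\Gamma^\ell\mathbb 1\le4e^{-3}<1/2$. All the chains are reversible, so both (S1) and (S2) hold.

***Step 1:*** $n\ge c/\varepsilon$.

Let $P$ be the identity. Let $Q$ move to a uniformly chosen other state with probability $\gamma$, and otherwise stay. Take $f=1$. The two laws of $\mathbf Z$ are within total variation $n\gamma$, so $P_e\ge(1-n\gamma)/2$.

***Step 2:*** $N\ge cm/\varepsilon$.

Use states $(i,\sigma)\in[K]\times\{\pm1\}$, with three padding states if $m$ is odd. We define two symmetric chains, each of which stays put with probability $1-\gamma$ and otherwise picks $j\ne i$ uniformly. The chain $U$ moves to $(j,\sigma')$ with a fresh random sign. The chain $U_\xi$ moves to $(j,\sigma\xi_{ij})$, where the $\xi_{ij}=\xi_{ji}$ are independent fair signs drawn once. The row sums of $\Gamma$ are at most $1-\gamma+\gamma/\sqrt2$, so $f=1$ works.

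Averaged over $\xi$, a trajectory of $U_\xi$ can be coupled with one of $U$ until an unordered pair $\{i,j\}$ is used twice. Two consecutive moves use the same pair with probability $1/(K-1)$. Any other two do so with probability at most $2/(K-1)^2$. The two laws of an $N$-step path are therefore within total variation
$$\tau=\frac{N\gamma}{K-1}+\Big(\frac{N\gamma}{K-1}\Big)^2.$$

Compare $H0$ for the pair $(U,U_\xi)$ with $H1$ for the pair $(U_\xi,U)$, as in the converse of [1]. In both cases $\mathbf Z$ follows $U$. Hence $P_e\ge(1-2\tau)/4$, which proves the claim.

***Step 3:*** $(N+M/\varepsilon)(n+M/\varepsilon)\ge cmM^2/\varepsilon^2$.

Use the state $o$ and $K$ disjoint pairs of states, called *topics*. Add three padding states if $m$ is even. Let $M'$ be $M$ minus the number of padding states, and put $\beta=1/(M'-1)\le1/16$.

Give each topic an independent fair bit, and define $P$ as follows.

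- From $o$, move with probability $\gamma$ to a uniformly chosen one of the $2K$ topic states.
- From a topic state, return to $o$ with probability $\gamma\beta$.
- If the topic's bit is $1$, move to its other state with probability $\gamma(1-\beta)$.
- In all remaining cases, stay put.

The chain $Q$ uses the complementary bits.

Both chains are reversible for the law with mass $1/M$ at $o$ and at each padding state, and mass $(M'-1)/(2KM)\ge1/M$ at each topic state. They are symmetric when $M=m$. Take $f(o)=4$ and $f=1$ elsewhere. Then $\Gamma f(o)=4(1-3\gamma/4)$. At a topic state, $\Gamma f\le\sqrt{1-\gamma}+4\gamma\beta\le1-\gamma/4$.

Let $E$ be the event that $\mathbf Z$ enters no topic entered by $\mathbf X$ or $\mathbf Y$. Fix an outcome in $E$. Complementing the bits of the topics entered by $\mathbf Z$ exchanges its likelihoods under $H0$ and $H1$. After averaging over the bits, the two likelihoods agree. Therefore $P_e\ge\mathsf P(E)/2$.

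A trajectory of length $t$ makes at most $1+t\gamma\beta$ entries into topics in expectation. The topics entered are uniform, independent of one another and independent of the entry times. Thus
$$\mathsf P(E^c)\le\frac2K(1+N\gamma\beta)(1+n\gamma\beta).$$
If $P_e\le1/10$, the right side is at least $4/5$. Since $K\ge2m/5$ and $\gamma\beta\le24\varepsilon/M$, the claim follows. This proves Theorem 3.2. ∎

## IX. Conclusions and Future Work

For Markov sources with stationary probabilities $\Omega(1/m)$, we have determined the trade-off between training and test lengths up to logarithmic factors, with no mixing assumption. Goodness of fit, closeness testing, and classification of a very short test sequence require about $m/\varepsilon$, $m^{3/2}/\varepsilon$ and $m^2/\varepsilon$ symbols, respectively. The following questions remain open.

1. Are the logarithmic factors in Theorems 3.1 and 4.1 necessary?
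2. What is the trade-off when $M\gg m$ and $m/\varepsilon\ll N\ll M/\varepsilon$? Our bounds do not match there.
3. What happens for nonreversible chains when only the spectral radius of $\Gamma$ is bounded, without (S1)?
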